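\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Logarithmic space suffices for patterns of length three\\ in permutation streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much memory is needed to decide whether a permutation of length $n$, read once from left to right, contains a fixed pattern? Berendsohn (2025) answered this question, up to logarithmic factors, for all patterns except the four non-monotone ones of length three. For these he gave algorithms that use $O(\sqrt{n\log n})$ bits ($312$ and $132$) and $O(\sqrt{n}\log n)$ bits ($231$ and $213$).

We settle the four remaining cases. Each can be solved deterministically with $O(\log n)$ bits and a constant number of arithmetic operations per entry, and no deterministic algorithm can use asymptotically less space. Consequently, the space complexity of every fixed pattern is either logarithmic or nearly linear.

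Our algorithms never look for an occurrence. They evaluate a sum that vanishes precisely on the permutations avoiding the pattern. A refinement of this sum lets a randomized algorithm report an occurrence in two passes with $O(\log^2 n)$ bits.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $t=(t_1,\dots,t_n)$ be a permutation of $[n]=\{1,\dots,n\}$, and let $\pi$ be a permutation of $[k]$, called the \emph{pattern}. An \emph{occurrence} of $\pi$ in $t$ is a subsequence of $k$ entries that are in the same relative order as those of $\pi$. The permutation $t$ \emph{contains} $\pi$ if it has an occurrence, and \emph{avoids} $\pi$ if it has none. For instance, $(5,3,4)$ is an occurrence of $312$ in $(2,5,3,1,4)$, whereas $(2,5,4,3,1)$ avoids $312$.

The non-monotone patterns of length three are among the oldest in the subject. By a result of Knuth~\cite[\S\,2.2.1]{Knuth}, a stack can generate $t$ from the identity if and only if $t$ avoids $312$. Dually, a stack can sort $t$ if and only if $t$ avoids $231$. Simulating the stack gives a linear-time test for either pattern, but the stack may grow to linear size.

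We study the \emph{streaming} version of the problem. The entries of $t$ arrive one by one, they are promised to form a permutation of $[n]$, and after the last one we must say whether $t$ contains $\pi$. The cost of an algorithm is the number of bits it stores.

Berendsohn~\cite{Berendsohn} showed that the answer depends strongly on $\pi$. The monotone patterns of length $k$ take $\Theta(k\log n)$ bits. Every non-monotone pattern of length at least four takes $\widetilde\Theta(n)$ bits, where the tilde hides logarithmic factors. This leaves four patterns. He gave an upper bound of $O(\sqrt{n\log n})$ for $312$ and $132$, and of $O(\sqrt n\log n)$ for $231$ and $213$, without matching lower bounds. To our knowledge these are the best bounds so far.

Our main result improves both bounds exponentially and closes the gap.

\begin{theorem}\label{thm:main}
Let $\pi\in\{312,132,231,213\}$. A deterministic one-pass algorithm decides whether a permutation of $[n]$ contains $\pi$ using $O(\log n)$ bits and $O(1)$ arithmetic operations per entry. Every deterministic one-pass algorithm for this problem uses at least $\log_2(n+1)-2$ bits.
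\end{theorem}

Together with the bounds of~\cite{Berendsohn} quoted above, this gives a dichotomy.

\begin{corollary}
For a fixed pattern $\pi$ of length at least three, the deterministic one-pass space complexity is $\Theta(\log n)$ if $\pi$ is monotone or has length three, and $\widetilde\Theta(n)$ otherwise.
\end{corollary}

The algorithms rest on the following characterization. Write $M_j=\max_{i\le j}t_i$ for the prefix maxima and $m_j=\min_{i\ge j}t_i$ for the suffix minima of $t$.

\begin{theorem}\label{thm:identity}
Every permutation $t$ of $[n]$ satisfies
\begin{align}
\sum_{j=1}^n (t_j-j)^2 &\;\le\; \sum_{j=1}^n (M_j-t_j)(M_j-t_j+1),\label{eq:312}\\
\sum_{j=1}^n (t_j-j)^2 &\;\le\; \sum_{j=1}^n (t_j-m_j)(t_j-m_j+1).\label{eq:231}
\end{align}
Equality holds in \eqref{eq:312} if and only if $t$ avoids $312$, and in \eqref{eq:231} if and only if $t$ avoids $231$.
\end{theorem}

For $(2,5,3,1,4)$ the two sides of \eqref{eq:312} are $20$ and $28$. For $(2,5,4,3,1)$ both are $28$.

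The idea behind \eqref{eq:312} is as follows. When $t_j$ arrives, each value in the range $(t_j,M_j]$ has either appeared already or is still to come. In the first case it forms an inversion with $t_j$, and in the second case it completes a $312$. We cannot afford to know which case applies, but we can subtract all the inversions at the end. Counting inversions exactly takes linear space~\cite{AJKS}. If each inversion is weighted by the difference of its two values, however, the total is just $\frac12\sum_j(t_j-j)^2$. This last formula is well known; see e.g.\ \cite{Kobayashi,SU}.

Inequality \eqref{eq:312} can be tested directly in a stream (Algorithm~A). Inequality \eqref{eq:231} refers to entries that have not been read yet. Algorithm~B gets around this by working with descending runs.

\medskip

Neither algorithm produces an occurrence in general. Further passes allow us to find one.

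\begin{theorem}\label{thm:find}
Let $\pi\in\{312,132,231,213\}$. If a permutation of $[n]$ contains $\pi$, then an occurrence can be found
\begin{enumerate}
\item[(a)] with probability at least $2/3$, in two passes and with $O(\log^2 n)$ bits;
\item[(b)] deterministically, in $p$ passes and with $O(n^{1/p}\log n)$ bits, for any $1\le p\le\lceil\log_2 n\rceil$.
\end{enumerate}
Neither algorithm ever outputs a triple that is not an occurrence.
\end{theorem}

Finally, the promise that the input is a permutation can be dropped, but only with randomization.

\begin{theorem}\label{thm:nopromise}
Let $\pi\in\{312,132,231,213\}$. Deciding in one pass whether a sequence in $[n]^n$ is a permutation that avoids $\pi$ takes $O(\log n)$ bits with one-sided error $1/3$, and $\Omega(n)$ bits deterministically.
\end{theorem}

\paragraph{Further related work.}
With random access to the input, pattern matching is NP-complete in general~\cite{BBL} and takes linear time for each fixed pattern~\cite{GM}. It has also been studied in property testing~\cite{NRRS} and for range queries~\cite{BE}. For increasing subsequences in streams, see~\cite{LVZ}.

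A related streaming task is to check the transcript of a stack. Recognizing well-parenthesized words with two kinds of brackets takes $\widetilde\Theta(\sqrt n)$ bits in one pass, even with randomization~\cite{MMN,CCKM}. If the transcript carries timestamps, then randomized fingerprinting reduces this to logarithmic space~\cite{BEGKN,CCKM}. Our tests need no randomness, because all errors contribute to the sum with the same sign and cannot cancel.

\paragraph{Structure of the paper.}
The model and notation are fixed in \S\,\ref{sec:prel}. We prove Theorem~\ref{thm:identity} in \S\,\ref{sec:identity} and derive Algorithms~A and~B from it in \S\,\ref{sec:A} and \S\,\ref{sec:B}. The lower bound in \S\,\ref{sec:lower} completes the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:find} and~\ref{thm:nopromise} are proved in \S\,\ref{sec:find} and \S\,\ref{sec:nopromise}. Some open questions are listed in \S\,\ref{sec:open}.

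\section{Preliminaries}\label{sec:prel}

The length $n$ is known in advance, and every pass reads $t_1,\dots,t_n$ in this order. The space of an algorithm includes all of its memory, and in particular any counter for the current position. Thus, for each $n$, a deterministic one-pass algorithm with $s$ bits is an automaton over the alphabet $[n]$ with at most $2^s$ states.

Replacing each entry $t_j$ by $n+1-t_j$ exchanges $312$ with $132$, and $231$ with $213$. This can be done on the fly, so from now on we consider only $312$ and $231$.

We distinguish three kinds of pairs of positions $i<j$. The pair $(i,j)$ is
\begin{itemize}
\item an \emph{inversion} if $t_i>t_j$;
\item a \emph{$312$-pair} if $t_i<t_j<M_i$;
\item a \emph{$231$-pair} if $m_j<t_i<t_j$.
\end{itemize}
In a $312$-pair, the value $M_i$ appears strictly before position $i$, so $(M_i,t_i,t_j)$ is an occurrence of $312$. Conversely, the last two positions of any occurrence of $312$ form a $312$-pair. In the same way, the $231$-pairs are exactly the pairs formed by the first two positions of an occurrence of $231$. Hence, for $\pi\in\{312,231\}$, the permutation $t$ contains $\pi$ if and only if it has a $\pi$-pair.

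A \emph{threshold} is an integer $x\in[n-1]$. A pair of positions \emph{straddles} $x$ if one of its two values is at most $x$ and the other is greater than $x$. Let $I(x)$ be the number of inversions that straddle $x$, and let $D_\pi(x)$ be the number of $\pi$-pairs that straddle $x$. Every pair straddles at least one threshold. Therefore
\begin{equation}\label{eq:criterion}
t\text{ avoids }\pi\quad\Longleftrightarrow\quad \sum_{x=1}^{n-1}D_\pi(x)=0 .
\end{equation}

We need the following standard count, whose proof is in the appendix.

\begin{lemma}\label{lem:inv}
For every threshold $x$,
\[
I(x)=\sum_{j:\;t_j>x}(t_j-j).
\qquad\text{Moreover,}\qquad
\sum_{x=1}^{n-1}I(x)=\frac12\sum_{j=1}^n(t_j-j)^2 .
\]
\end{lemma}

\section{Algorithms and lower bounds}\label{sec:algo}

We first express $D_\pi(x)$ as a sum with one term per position. All our algorithms evaluate combinations of these sums.

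\subsection{Counting pairs across a threshold}\label{sec:identity}

\begin{lemma}\label{lem:key}
For every threshold $x$,
\begin{align}
D_{312}(x)+I(x)&=\sum_{j:\;t_j\le x<M_j}(M_j-x),\label{eq:key312}\\
D_{231}(x)+I(x)&=\sum_{j:\;m_j\le x<t_j}(x-m_j+1).\label{eq:key231}
\end{align}
\end{lemma}

\begin{proof}
The right side of \eqref{eq:key312} counts the pairs $(j,u)$ of integers with $t_j\le x<u\le M_j$. As $t$ is a permutation, $u=t_i$ for a unique position $i$, and $i\ne j$.

If $i<j$, then $(i,j)$ is an inversion that straddles $x$. Every such inversion arises exactly once, since $t_i\le M_j$ holds automatically for $i<j$.

If $i>j$, then $u\neq M_j$, because $M_j$ appears at a position at most $j$. Thus $t_j<t_i<M_j$, and $(j,i)$ is a $312$-pair that straddles $x$. By definition, every such pair arises exactly once. This proves \eqref{eq:key312}.

The right side of \eqref{eq:key231} counts the pairs $(j,u)$ with $m_j\le u\le x<t_j$. Again write $u=t_i$. The pairs with $i>j$ are the inversions that straddle $x$, since $t_i\ge m_j$ holds automatically for $i>j$. If $i<j$, then $u\ne m_j$, so $m_j<t_i<t_j$. These are the $231$-pairs that straddle $x$.
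\end{proof}

Now sum \eqref{eq:key312} and \eqref{eq:key231} over all thresholds. Position $j$ contributes, respectively,
\[
\sum_{x=t_j}^{M_j-1}(M_j-x)=\binom{M_j-t_j+1}{2}
\qquad\text{and}\qquad
\sum_{x=m_j}^{t_j-1}(x-m_j+1)=\binom{t_j-m_j+1}{2}.
\]
By Lemma~\ref{lem:inv} we obtain
\begin{align}
2\sum_{x}D_{312}(x)&=\sum_{j=1}^n\Big[(M_j-t_j)(M_j-t_j+1)-(t_j-j)^2\Big],\label{eq:sum312}\\
2\sum_{x}D_{231}(x)&=\sum_{j=1}^n\Big[(t_j-m_j)(t_j-m_j+1)-(t_j-j)^2\Big].\label{eq:sum231}
\end{align}
The left sides are nonnegative, and by \eqref{eq:criterion} each vanishes exactly when the corresponding pattern is avoided. This proves Theorem~\ref{thm:identity}.

\subsection{The pattern 312}\label{sec:A}

The $j$-th term of \eqref{eq:sum312} is known as soon as $t_j$ has been read. Algorithm~A adds up these terms.

\begin{algorithm}[h]
\DontPrintSemicolon
\NoCaptionOfAlgo
\caption{Algorithm~A (detecting $312$)}
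$M\gets0$, \ $S\gets0$\;
\For{$j\gets1$ \KwTo $n$}{
  $v\gets t_j$, \ $M\gets\max(M,v)$\;
  $S\gets S+(M-v)(M-v+1)-(v-j)^2$\;
}
\Return ``avoids'' if $S=0$, and ``contains'' otherwise\;
\end{algorithm}

Correctness follows from Theorem~\ref{thm:identity}. The algorithm stores four integers of absolute value at most $n^3$, and performs a constant number of operations per entry.

\subsection{The pattern 231}\label{sec:B}

To evaluate \eqref{eq:sum231} we need the suffix minima. Split $t$ into \emph{runs}, that is, maximal decreasing blocks of consecutive entries. We call the first entry of a run its \emph{top} and the last entry its \emph{bottom}.

\begin{lemma}\label{lem:runs}
Suppose that a run with bottom $b$ is directly followed by a run with top $a$ and bottom $z<b$. Then $(b,a,z)$ is an occurrence of $231$. If this never happens, then for every $j$ the suffix minimum $m_j$ is the bottom of the run that contains position $j$.
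\end{lemma}

\begin{proof}
Since runs are maximal, $a>b$. Hence $z<b<a$. In particular $a\ne z$, so $b,a,z$ appear in this order and form a $231$.

If this never happens, then the bottoms increase from left to right. Let $b$ be the bottom of the run containing position $j$. It appears at a position at least $j$. Every entry at a position at least $j$ lies in this run or in a later one, and is at least the bottom of its own run. It is therefore at least $b$, and so $m_j=b$.
\end{proof}

Thus we either see an occurrence directly, or we learn $m_j$ when the current run ends. The delay is harmless, because the terms of a run can be added in bulk. Suppose that a run $R$ has bottom $b$ and length $\ell$, and put $s_1=\sum_{j\in R}t_j$ and $s_2=\sum_{j\in R}t_j^2$. Then
\begin{equation}\label{eq:bulk}
\sum_{j\in R}(t_j-b)(t_j-b+1)=s_2-(2b-1)s_1+\ell\, b(b-1).
\end{equation}

In Algorithm~B, the variable $z$ holds the previous entry and $b$ holds the bottom of the last completed run. A sentinel $t_{n+1}=n+1$ closes the final run.

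\begin{algorithm}[h]
\DontPrintSemicolon
\NoCaptionOfAlgo
\caption{Algorithm~B (detecting $231$)}
$S,b,z,\ell,s_1,s_2\gets0$\;
\For{$j\gets1$ \KwTo $n+1$}{
  $v\gets t_j$\;
  \If(\tcp*[h]{a run with bottom $z$ has ended}){$\ell>0$ \textnormal{and} $v>z$}{
    \lIf{$z<b$}{\Return ``contains''}
    $b\gets z$\;
    $S\gets S+s_2-(2b-1)s_1+\ell\,b(b-1)$\;
    $\ell,s_1,s_2\gets0$\;
  }
  $z\gets v$, \ $\ell\gets\ell+1$, \ $s_1\gets s_1+v$, \ $s_2\gets s_2+v^2$\;
  $S\gets S-(v-j)^2$\;
}
\Return ``avoids'' if $S=0$, and ``contains'' otherwise\;
\end{algorithm}

If the algorithm stops early, then its answer is correct by the first part of Lemma~\ref{lem:runs}. Otherwise the second part applies. The sentinel contributes nothing to $S$, so by \eqref{eq:bulk} the final value of $S$ is the right side of \eqref{eq:sum231}. The answer is then correct by Theorem~\ref{thm:identity}.

Again we store a constant number of integers of absolute value $O(n^3)$ and perform a constant number of operations per entry. This proves the upper bound in Theorem~\ref{thm:main}.

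\subsection{A matching lower bound}\label{sec:lower}

Consider a correct automaton for $312$ or for $231$ with at most $2^s$ states. Run it on the identity permutation, which avoids both patterns, and let $q_i$ be the state after $i$ entries, for $0\le i\le n$.

Suppose that $n+1>4\cdot2^s$. Then some state $q$ equals $q_i$ for five indices $i_0<i_1<i_2<i_3<i_4$. Each of the two blocks
\[
Y=(i_0+1,\dots,i_2)\qquad\text{and}\qquad Z=(i_2+1,\dots,i_4)
\]
has at least two entries, and each takes the automaton from $q$ to $q$. Exchanging $Y$ and $Z$ therefore gives a permutation on which the automaton returns the same answer as on the identity.

In the new permutation, one entry of $Z$ and two entries of $Y$ form a $312$, and two entries of $Z$ and one entry of $Y$ form a $231$. This is a contradiction. Hence $s\ge\log_2(n+1)-2$, and Theorem~\ref{thm:main} is proved.

\subsection{Finding an occurrence}\label{sec:find}

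Fix $\pi\in\{312,231\}$ and write $D=D_\pi$. The plan is to locate a threshold $x$ with $D(x)>0$ and then to use the following lemma.

\begin{lemma}\label{lem:threshold}
Given a threshold $x$, one pass with $O(\log n)$ bits suffices to output an occurrence of $\pi$ whenever $D(x)>0$. For every $x$, anything that is output is an occurrence.
\end{lemma}

\begin{proof}
In both cases we maintain a pair of values $(a,b)$, with $a=0$ initially.

\emph{The pattern $312$.} On reading an entry $t_i\le x$, set $(a,b)\gets(M_i,t_i)$. On reading an entry $t_j$ with $x<t_j<a$, output $(a,b,t_j)$. At that moment $b\le x<t_j<a$, and $a$ appeared before $b$, so the output is an occurrence.

Suppose that the $312$-pair $(i,j)$ straddles $x$. The value of $a$ never decreases, so when $t_j$ is read we have $a\ge M_i>t_j>x$. An occurrence is thus output at this step or earlier.

\emph{The pattern $231$.} Keep also the largest value $y\le x$ read so far, with $y=0$ initially. On reading an entry $t_j>x$, set $(a,b)\gets(y,t_j)$. On reading an entry $v<a$, output $(a,b,v)$. These three values appear in this order and satisfy $v<a\le x<b$, so the output is an occurrence.

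Suppose that the $231$-pair $(i,j)$ straddles $x$. From position $j$ onwards we have $a\ge t_i>m_j$. Since $m_j$ appears after position $j$, an occurrence is output when it is read, or earlier.
\end{proof}

To search for a suitable threshold we use weighted versions of \eqref{eq:sum312} and \eqref{eq:sum231}.

\begin{lemma}\label{lem:weights}
Let $w:[n-1]\to\{0,\dots,n\}$ be a function that is fixed before the pass and can be evaluated with $O(\log n)$ bits. In one pass and with $O(\log n)$ bits, we can either compute $\sum_x w(x)D(x)$ or output an occurrence of $\pi$.
\end{lemma}

\begin{proof}
For $y\in[n]$ put $W_0(y)=\sum_{x<y}w(x)$ and $W_1(y)=\sum_{x<y}x\,w(x)$. Whenever we need one of these numbers, we compute it by a loop over $x$.

By Lemma~\ref{lem:inv},
\[
\sum_x w(x)I(x)=\sum_j (t_j-j)\,W_0(t_j),
\]
which can be accumulated entry by entry. It remains to compute the weighted sum of the right sides in Lemma~\ref{lem:key}.

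For $\pi=312$, position $j$ contributes
\[
\sum_{x=t_j}^{M_j-1}w(x)(M_j-x)=M_j\big(W_0(M_j)-W_0(t_j)\big)-\big(W_1(M_j)-W_1(t_j)\big),
\]
and this is known once $t_j$ has been read.

For $\pi=231$, we compare the bottoms of consecutive runs as in Algorithm~B, and we also store the top of the current run. By Lemma~\ref{lem:runs}, either we obtain an occurrence, or every $m_j$ is the bottom of its run. In the second case, a run $R$ with bottom $b$ and length $\ell$ contributes
\[
\sum_{j\in R}\ \sum_{x=b}^{t_j-1}w(x)(x-b+1)
=\sum_{j\in R}W_1(t_j)-\ell\,W_1(b)-(b-1)\Big(\sum_{j\in R}W_0(t_j)-\ell\,W_0(b)\Big).
\]
It suffices to maintain $\ell$ and the two sums on the right while the run lasts.

All numbers involved have absolute value $O(n^4)$.
\end{proof}

We can now prove Theorem~\ref{thm:find}. If some application of Lemma~\ref{lem:weights} outputs an occurrence, we stop, so assume below that this does not happen.

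\paragraph{The randomized algorithm.}
We isolate a threshold by subsampling, as in~\cite{VV} and in the usual samplers for data streams~\cite{JST}. Let $L=\lceil\log_2n\rceil+2$. Choose $h:[n]\to\{0,1\}^L$ from a pairwise independent family with descriptions of $O(\log n)$ bits, such as the affine maps of the field with $2^L$ elements. For $r\in[L]$, let $X_r$ be the set of thresholds $x$ for which $h(x)$ starts with $r$ zeros.

In the first pass, we use Lemma~\ref{lem:weights} to compute
\[
U_r=\sum_{x\in X_r}D(x)\qquad\text{and}\qquad V_r=\sum_{x\in X_r}x\,D(x)\qquad\text{for all }r\in[L].
\]
In the second pass, we run Lemma~\ref{lem:threshold} in parallel for all ratios $V_r/U_r$ with $U_r>0$ that are thresholds. Both passes use $O(\log^2n)$ bits.

Suppose that $t$ contains $\pi$, and let $d\ge1$ be the number of thresholds with $D(x)>0$. Choose $r$ with $2d\le2^r<4d$; since $d<n$, we have $r\in[L]$. Let $N$ be the number of these $d$ thresholds that lie in $X_r$. Its mean $\mu=d/2^r$ lies in $(1/4,1/2]$. For every nonnegative integer $N$ we have $\mathbf 1[N=1]\ge N-N(N-1)$. By pairwise independence,
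\[
\Pr[N=1]\ \ge\ \mu-\mu^2\ \ge\ 3/16 .
\]
If $N=1$, then $V_r/U_r$ is the unique $x\in X_r$ with $D(x)>0$, and the second pass succeeds. Running six independent copies in parallel reduces the failure probability to at most $(13/16)^6<1/3$. This proves part~(a).

\paragraph{The deterministic algorithm.}
Let $q=\lceil n^{1/p}\rceil$. We maintain an interval $J$ of thresholds. Initially $J=[n-1]$, so $|J|\le q^p$.

In each of the first $p-1$ passes, we split $J$ into at most $q$ intervals of size at most $\lceil |J|/q\rceil$, and we compute the sum of $D$ over each of them by Lemma~\ref{lem:weights}. We then replace $J$ by an interval with a positive sum. Since $D$ is nonnegative, such an interval exists in every pass if $t$ contains $\pi$.

After these passes, $J$ has at most $q$ elements and contains a threshold with $D(x)>0$. The last pass runs Lemma~\ref{lem:threshold} for all $x\in J$ in parallel. Each pass uses $O(q\log n)$ bits, which proves part~(b).

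\subsection{Inputs without the promise}\label{sec:nopromise}

For the upper bound in Theorem~\ref{thm:nopromise}, we run Algorithm~A or~B alongside the standard fingerprint for equality of multisets~\cite{Lipton}. Choose a prime $P$ with $3n<P\le6n$ and a uniformly random residue $\rho$ modulo $P$. Accept if the algorithm answers ``avoids'' and
\[
\prod_{j=1}^n(\rho-t_j)\equiv\prod_{j=1}^n(\rho-j)\pmod P .
\]
The bounds on the stored integers in both algorithms hold for every input in $[n]^n$, so the space is $O(\log n)$. Permutations satisfy the congruence and are classified correctly. For any other input, the two sides are distinct polynomials of degree $n$ in $\rho$, so they agree with probability at most $n/P<1/3$.

For the lower bound, take any set $T\subseteq[n]$ of size $\lfloor n/2\rfloor$. If $\pi=312$, list $T$ in increasing order and then its complement in decreasing order. This permutation rises and then falls, so it avoids $312$. If $\pi=231$, list $T$ in decreasing order and then its complement in increasing order. This permutation falls and then rises, so it avoids $231$.

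Suppose that two different sets $T$ and $T'$ lead to the same state after $\lfloor n/2\rfloor$ entries. Then the first part for $T$ followed by the second part for $T'$ is accepted, although it repeats every element of $T\setminus T'$. A deterministic algorithm therefore needs at least $\binom{n}{\lfloor n/2\rfloor}$ states, that is, $\Omega(n)$ bits.

\section{Concluding remarks}\label{sec:open}

Theorem~\ref{thm:main} determines the space needed to \emph{decide} containment in one pass. We do not know whether polylogarithmic space suffices to \emph{report} an occurrence in one pass. Our approach identifies a useful threshold only after the entries around it have been forgotten.

The lower bound of \S\,\ref{sec:lower} is for deterministic algorithms that pay for their own position counter. It would be interesting to know whether it extends to randomized algorithms, or to algorithms that are told the current position for free.

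Finally, running our algorithms in parallel with the known ones for $123$ and $321$ shows that avoidance of any set of patterns of length three can be tested with $O(\log n)$ bits. Which other permutation classes can be recognized in logarithmic space, and which of them have a characterization like that of Theorem~\ref{thm:identity}?

\appendix
\section{Appendix}
\subsection{Proof of Lemma~\ref{lem:inv}}

\begin{proof}
Let $j_1<\dots<j_x$ be the positions of the values $1,\dots,x$, listed from left to right. Exactly $j_r-r$ values greater than $x$ precede position $j_r$. Since $\sum_{r=1}^x r=\sum_{r=1}^x t_{j_r}$, we get
\[
I(x)=\sum_{r=1}^x(j_r-r)=\sum_{j:\;t_j\le x}(j-t_j)=\sum_{j:\;t_j>x}(t_j-j),
\]
where the last step uses $\sum_{j=1}^n(t_j-j)=0$.

Position $j$ satisfies $t_j>x$ for exactly $t_j-1$ thresholds $x$. Therefore
\[
\sum_{x=1}^{n-1}I(x)=\sum_{j=1}^n(t_j-1)(t_j-j)=\sum_{j=1}^n\big(t_j^2-j\,t_j\big)=\frac12\sum_{j=1}^n(t_j-j)^2,
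\]
where the last step uses $\sum_j t_j^2=\sum_j j^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJKS} M.~Ajtai, T.\,S.~Jayram, R.~Kumar, and D.~Sivakumar. Approximate counting of inversions in a data stream. In \emph{STOC}, 2002.

\bibitem{BE} O.~Ben-Eliezer and T.~Even. Range queries for permutation pattern matching: separations, equivalences, and applications. arXiv:2610.25467, 2026.

\bibitem{Berendsohn} B.\,A.~Berendsohn. Permutation patterns in streams. arXiv preprint, 2025.

\bibitem{BEGKN} M.~Blum, W.~Evans, P.~Gemmell, S.~Kannan, and M.~Naor. Checking the correctness of memories. \emph{Algorithmica} 12, 1994.

\bibitem{BBL} P.~Bose, J.\,F.~Buss, and A.~Lubiw. Pattern matching for permutations. \emph{Information Processing Letters} 65, 1998.

\bibitem{CCKM} A.~Chakrabarti, G.~Cormode, R.~Kondapally, and A.~McGregor. Information cost tradeoffs for augmented index and streaming language recognition. \emph{SIAM Journal on Computing} 42, 2013.

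\bibitem{GM} S.~Guillemot and D.~Marx. Finding small patterns in permutations in linear time. In \emph{SODA}, 2014.

\bibitem{JST} H.~Jowhari, M.~Sa\u{g}lam, and G.~Tardos. Tight bounds for $L_p$ samplers, finding duplicates in streams, and related problems. In \emph{PODS}, 2011.

\bibitem{Knuth} D.\,E.~Knuth. \emph{The Art of Computer Programming, Volume~1: Fundamental Algorithms}. Addison-Wesley, 1968.

\bibitem{Kobayashi} M.~Kobayashi. Enumeration of bigrassmannian permutations below a permutation in Bruhat order. \emph{Order} 28, 2011.

\bibitem{LVZ} D.~Liben-Nowell, E.~Vee, and A.~Zhu. Finding longest increasing and common subsequences in streaming data. \emph{Journal of Combinatorial Optimization} 11, 2006.

\bibitem{Lipton} R.\,J.~Lipton. Efficient checking of computations. In \emph{STACS}, 1990.

\bibitem{MMN} F.~Magniez, C.~Mathieu, and A.~Nayak. Recognizing well-parenthesized expressions in the streaming model. \emph{SIAM Journal on Computing} 43, 2014.

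\bibitem{NRRS} I.~Newman, Y.~Rabinovich, D.~Rajendraprasad, and C.~Sohler. Testing for forbidden order patterns in an array. \emph{Random Structures \& Algorithms} 55, 2019.

\bibitem{SU} J.~Sack and H.~\'Ulfarsson. Refined inversion statistics on permutations. \emph{Electronic Journal of Combinatorics} 19(1), 2012.

\bibitem{VV} L.\,G.~Valiant and V.\,V.~Vazirani. NP is as easy as detecting unique solutions. \emph{Theoretical Computer Science} 47, 1986.

\end{thebibliography}

\end{document}
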